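\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\wl}{wl}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\hB}{\widehat{B}}

\title{A Short Proof that the Restricted Weisfeiler-Lehman Algorithm\\ Decides Isomorphism along Tree Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Otachi and Schweitzer showed that graph isomorphism is decided by a restricted Weisfeiler-Lehman algorithm whenever an isomorphism invariant family of vertex sets contains the bags of a semi-smooth tree decomposition. We give a short, self-contained proof. It rests on one statement about a single vertex: its color relative to a bag determines the isomorphism type of its component. For sets of size at most~$k$, the proof needs dimension~$k+2$ instead of~$k+3$.
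\end{abstract}

\section{Introduction}

In the graph isomorphism problem we are given two graphs and ask whether they differ only in the names of their vertices. For graphs of small tree width it is natural to compare them bag by bag. The obstacle is that two decompositions of the same graph may look entirely different, while trying all vertex sets of size~$k$ as bags puts~$k$ into the exponent of the running time.

This paper concerns the general theorem by which Otachi and Schweitzer~\cite[Theorem~4]{OS} overcome this obstacle. Suppose that every graph of a class comes with an isomorphism invariant family of sets of at most~$k$ vertices, and that this family contains all bags of some semi-smooth tree decomposition. The theorem states that the $(k+3)$-dimensional Weisfeiler-Lehman algorithm, restricted to the family, decides isomorphism in the class. The decomposition itself need not be known. Consequently, isomorphism is fixed-parameter tractable as soon as such a family can be computed in fpt time.

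\emph{Related work.} The unrestricted algorithm identifies graphs of tree width~$w$ in dimension~$w+2$, by Grohe and Mari\~no~\cite{GM}, and in dimension~$w$, by Kiefer and Neuen~\cite{KN}. Grohe and Verbitsky~\cite{GV} and Levet, Rombach and Sieger~\cite{LRS} obtain logarithmically many rounds in higher dimension. These results allow all tuples to be used and say nothing about a prescribed family. Lokshtanov, Pilipczuk, Pilipczuk and Saurabh~\cite{LPPS} construct a small invariant family for every graph of bounded tree width. They use it for canonization, by a dynamic program over construction terms rather than by color refinement. For the restricted algorithm we know of no proof other than the original one.

\emph{Our results.} We give a simpler proof of the theorem, valid in every dimension from~$k+2$ on (Theorem~\ref{thm:main}). It includes disconnected graphs and the tuple-colored graphs of~\cite{OS}, and it uses no outside results.

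The induction in~\cite{OS} builds an isomorphism on all components below a size threshold at once, leaving out one marked component. To make the isomorphisms of the individual components fit together, it shows that corresponding components carry the same multiset of colors. This is where the third additional coordinate is needed. We dispense with the threshold, the marked component and the comparison of multisets. Our induction hypothesis concerns one vertex and the isomorphism type of its component (Lemma~\ref{lem:key}). The refinement step supplies a bijection between vertices, by induction this bijection preserves types, and dividing by the component sizes finishes the step.

The tools are not new. Descending through components is common to~\cite{GV,KN,OS}. Counting components through their vertices (Lemma~\ref{lem:glue}) appears in~\cite[Section~6]{GV} and~\cite[Observation~4.3]{GN}, and Lemma~\ref{lem:paths} is a variant of~\cite[Lemma~2]{OS}. Our contribution is a short induction that combines them without leaving the given family, together with the treatment of disconnected graphs.

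\section{Preliminaries}

Graphs are finite, simple, undirected and non-empty. We identify a component with its vertex set, and $N(C)$ denotes the set of vertices outside~$C$ that have a neighbor in~$C$.

A \emph{tree decomposition} of~$G$ is a tree whose nodes carry vertex sets, the \emph{bags}, such that every vertex and every edge lies in a bag and the bags containing any given vertex form a subtree. It follows that the bags meeting a connected vertex set also form a subtree. We do not distinguish a node from its bag. The decomposition is \emph{semi-smooth} if, in passing from a bag to a neighboring one, at most one vertex leaves and at most one enters. In a \emph{strong tree decomposition} the bags instead partition~$V(G)$, and every edge lies in one bag or joins two neighboring bags.

A family~$\V(G)$ of vertex sets has \emph{width at most~$k$} if its members have size at most~$k$. It \emph{captures} a decomposition if it contains all of its bags. The assignment $G\mapsto\V(G)$ is \emph{isomorphism invariant} if every isomorphism from~$G$ to~$G'$ maps~$\V(G)$ onto~$\V(G')$.

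As in~\cite{OS}, a graph may carry an equivalence relation and a color for each linear ordering of each class. Isomorphisms must then preserve these data, and each class must lie in a bag. Two conventions make our proofs apply verbatim. Distinct equivalent vertices count as adjacent when we form paths, components and neighborhoods. An induced subgraph~$G[X]$ retains the equivalence on~$X$ and the colored orderings of the classes contained in~$X$.

Throughout, $a$ and~$a'$ denote $k$-tuples of vertices of graphs~$G$ and~$G'$. We write $B$ and~$B'$ for their sets of entries and~$p$ for the assignment $a_i\mapsto a'_i$. For a vertex $x\notin B$ with component~$C$ in~$G-B$, the \emph{type} $\tau(a,x)$ is the isomorphism type of $G[B\cup C]$ with the entries of~$a$ marked in order. Thus $\tau(a,x)=\tau(a',x')$ means that~$p$ extends to an isomorphism from $G[B\cup C]$ to $G'[B'\cup C']$, where~$C'$ is the component of~$x'$ in~$G'-B'$.

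\begin{lemma}\label{lem:glue}
Suppose~$p$ is an isomorphism from~$G[B]$ to~$G'[B']$. Let $U$ and~$U'$ be unions of components of $G-B$ and $G'-B'$, and let $f\colon U\to U'$ be a bijection with $\tau(a,y)=\tau(a',f(y))$ for all $y\in U$. Then~$p$ extends to an isomorphism from $G[B\cup U]$ to $G'[B'\cup U']$.
\end{lemma}

\begin{proof}
The vertices of a component share one type, and this type determines the size of the component. Since $U$ and~$U'$ have equally many vertices of each type, they have equally many components of each type. Pair components of equal type. The corresponding isomorphisms all extend~$p$ and distinct components are non-adjacent, so their union with~$p$ is an isomorphism.
\end{proof}

\section{Restricted color refinement along a tree decomposition}

We recall the \emph{restricted $d$-dimensional Weisfeiler-Lehman algorithm} of~\cite{OS}, for families of width at most~$k$ and $d\geq k+2$. A $d$-tuple~$u$ of vertices of~$G$ is \emph{admissible} if the set of its first~$k$ entries belongs to~$\V(G)$. Entries may repeat. Inadmissible tuples have color~$\emptyset$ in every round. For admissible~$u$, the color $\wl_0(u)$ is the isomorphism type of the subgraph induced by the ordered tuple, and
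\[
\wl_{i+1}(u)=\Bigl(\wl_i(u),\ \bigl\{\!\!\bigl\{\bigl(\wl_i(u[1/y]),\dots,\wl_i(u[d/y])\bigr)\bigm| y\in V(G)\bigr\}\!\!\bigr\}\Bigr),
\]
where $u[j/y]$ is~$u$ with its $j$-th entry replaced by~$y$. The algorithm runs on~$G$ and~$G'$ together until the partition of all their tuples into colors is stable. It \emph{accepts} if every final color other than~$\emptyset$ occurs equally often in both graphs.

Write $u\sim u'$ if $u$ and~$u'$ are admissible and have the same final color. For $u$ in~$G$ and~$u'$ in~$G'$ with $u\sim u'$, the initial coloring and stability give the following two properties.
\begin{itemize}
\item[(W1)] The assignment $u_i\mapsto u'_i$ is an isomorphism of the induced subgraphs.
\item[(W2)] There is a bijection $f\colon V(G)\to V(G')$ such that $u[j/y]\sim u'[j/f(y)]$ for all~$j$ and~$y$ for which $u[j/y]$ is admissible.
\end{itemize}

If the algorithm accepts in dimension~$d$, then it accepts in dimension~$k+2$. Indeed, by induction on the rounds, the $d$-dimensional color of a tuple determines the $(k+2)$-dimensional color of its first $k+2$ entries. By (W2) both graphs have the same number~$n$ of vertices, and every $(k+2)$-tuple has $n^{d-k-2}$ extensions. We therefore take $d=k+2$ and write tuples as $(a,x,y)$. Admissibility depends only on~$a$.

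\begin{lemma}\label{lem:paths}
If $(a,x,x)\sim(a',x',x')$, then~$p$ extends to a bijection $f\colon V(G)\to V(G')$ such that
\begin{enumerate}
\item $(a,y,y)\sim(a',f(y),f(y))$ for all $y\in V(G)$, and
\item for every $S\subseteq B\setminus\{x\}$, the map~$f$ sends the component of~$x$ in $G-S$ onto the component of~$x'$ in $G'-p(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (W2) there is a bijection~$f$ with $(a,x,y)\sim(a',x',f(y))$ for all~$y$, and by (W1) it extends~$p$. Replacing~$x$ by~$y$ gives $(a,y,y)\sim(a',y',f(y))$ for some~$y'$, and (W1) forces $y'=f(y)$. This proves Part~1.

For Part~2, suppose that $(a,x,y)\sim(a',x',y')$ and that a path joins~$x$ to~$y$ in $G-S$. By symmetry it suffices to show that a path joins~$x'$ to~$y'$ in $G'-p(S)$. By (W1) we have $y'\notin p(S)$, and $y'=x'$ if $y=x$. If $y\neq x$, let~$z$ precede~$y$ on the path. By (W2), one vertex~$z'$ satisfies both
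\[
(a,x,z)\sim(a',x',z')\qquad\text{and}\qquad(a,z,y)\sim(a',z',y').
\]
By the first relation and induction on the length of the path, $x'$ is joined to~$z'$ in $G'-p(S)$. By the second, $z'$ is adjacent to~$y'$.
\end{proof}

Now fix a semi-smooth tree decomposition of~$G$ captured by~$\V(G)$. A $k$-tuple \emph{lists} a bag if the bag is its set of entries. Two bags are \emph{linked} if they remain connected in the tree after all edges between disjoint bags are deleted. The bags meeting a connected vertex set are all linked, since adjacent vertices share a bag. In particular, if~$G$ is connected, then all non-empty bags are linked.

\begin{lemma}\label{lem:move}
Let $B$ and~$\hB$ be linked bags, let~$a$ list~$B$, and let $(a,x,x)\sim(a',x',x')$. Then $(b,x,x)\sim(b',x',x')$ for some~$b$ listing~$\hB$ and some~$b'$ such that the map $q\colon b_i\mapsto b'_i$ agrees with~$p$ on $B\cap\hB$.
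\end{lemma}

\begin{proof}
All bags on the path from~$B$ to~$\hB$ contain $B\cap\hB$, so we may assume that $B$ and~$\hB$ are neighbors and are different sets. Fix $t\in B\cap\hB$. Select one occurrence of each vertex in~$a$ and overwrite the other entries with~$t$, one at a time. One more change yields a tuple~$b$ listing~$\hB$. The entry to change is the leaving vertex or, if none leaves, an unselected copy of~$t$, which then exists because $|B|<|\hB|\leq k$. Its new value is the entering vertex or, if none enters, the vertex~$t$.

Every tuple on the way lists~$B$ or~$\hB$, so by (W2) each change can be mirrored in~$a'$. The selected occurrences of the vertices of $B\cap\hB$ are never changed.
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{lem:key}
Let~$a$ list a bag~$B$, and let $x\notin B$ lie in a bag linked to~$B$. If $(a,x,x)\sim(a',x',x')$, then $\tau(a,x)=\tau(a',x')$.
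\end{lemma}

\begin{proof}
We use induction on the size of the component~$C$ of~$x$ in $G-B$. Let $S=N(C)\subseteq B$, so that~$C$ is also a component of $G-S$. Let~$C'$ be the component of~$x'$ in $G'-p(S)$. By Lemma~\ref{lem:paths}, a bijection extending~$p$ maps~$C$ onto~$C'$. Hence~$C'$ avoids~$B'$, and so it is a component of $G'-B'$ with $N(C')\subseteq p(S)$. It thus suffices to extend~$p|_S$ to an isomorphism from $G[S\cup C]$ to $G'[p(S)\cup C']$.

In the subtree of bags meeting~$C$, let~$\hB$ be the bag nearest to~$B$. It is linked to~$B$. It contains~$S$, because every vertex of~$S$ lies both in~$B$ and in a bag of this subtree. Take $b$, $b'$ and~$q$ from Lemma~\ref{lem:move}, so that $q|_S=p|_S$. Lemma~\ref{lem:paths}, applied to $(b,x,x)\sim(b',x',x')$, gives a bijection~$f$ that extends~$q$ and maps~$C$ onto~$C'$. Therefore~$f$ maps $U=C\setminus\hB$ onto $U'=C'\setminus q(\hB)$.

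As $S\subseteq\hB$, the sets $U$ and~$U'$ are unions of components of $G-\hB$ and $G'-q(\hB)$. The components in~$U$ are smaller than~$C$, so Part~1 of Lemma~\ref{lem:paths} and induction give $\tau(b,y)=\tau(b',f(y))$ for all $y\in U$. By Lemma~\ref{lem:glue}, the map~$q$ extends to an isomorphism from $G[\hB\cup U]$ to $G'[q(\hB)\cup U']$. It agrees with~$f$ on~$\hB$ and maps~$U$ onto~$U'$, so it maps~$C$ onto~$C'$. Its restriction to $S\cup C$ is the isomorphism we need.
\end{proof}

We remark that the argument in~\cite{OS} passes from~$B$ directly to a bag containing a vertex of~$C$ and all but one vertex of~$B$. Such a bag need not exist, as the decomposition $\{1,2,3\}$, $\{2,3\}$, $\{3,4\}$ of a triangle with a pendant vertex shows. Keeping only~$N(C)$ in place avoids this difficulty.

\begin{theorem}\label{thm:main}
Suppose that every graph~$G$ in a class~$\mathcal{C}$ is assigned an isomorphism invariant family~$\V(G)$ of width at most~$k$ that captures a semi-smooth tree decomposition of~$G$. For every $d\geq k+2$, the $d$-dimensional Weisfeiler-Lehman algorithm restricted to these families accepts $G,G'\in\mathcal{C}$ if and only if they are isomorphic. In particular, given an algorithm that computes the families, it decides isomorphism in~$\mathcal{C}$.
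\end{theorem}

\begin{proof}
By invariance, isomorphisms preserve colors, so isomorphic graphs are accepted. Conversely, suppose that $G$ and~$G'$ are accepted. We may assume $d=k+2$.

\emph{All non-empty bags are linked.} Let~$a$ list a bag~$B$ and let~$x$ be any vertex. Some tuple of~$G'$ has the color of $(a,x,x)$, and by (W1) it has the form $(a',x',x')$. By Lemma~\ref{lem:key}, the bijection of Lemma~\ref{lem:paths} preserves the types of all vertices outside~$B$. Lemma~\ref{lem:glue} gives $G\cong G'$. This completes the proof for connected graphs.

\emph{Not all non-empty bags are linked.} Then every non-empty bag is linked to a non-empty bag that is disjoint from one of its neighbors, and by semi-smoothness such a bag is a singleton. Let~$H$ be a component of~$G$, and call a component of either graph a \emph{copy} if it is isomorphic to~$H$. Since $|V(G)|=|V(G')|$ and~$H$ is arbitrary, it suffices to show that~$G'$ has at least as many copies as~$G$.

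Choose a bag~$\{v\}$ linked to the bags meeting~$H$, and let $a=(v,\dots,v)$. By acceptance and (W1), the tuples of~$G'$ with the color of $(a,v,v)$ exist and are constant. Let $(a',v',v')$ be any of them, and let~$f$ be its bijection from Lemma~\ref{lem:paths}.

Suppose that~$v$ lies in no copy. Every vertex~$y$ of a copy in~$G$ is mapped to some $z\in H$ by an automorphism fixing~$v$. Hence $(a,z,z)\sim(a,y,y)\sim(a',f(y),f(y))$, and by Lemma~\ref{lem:key} the vertex~$f(y)$ lies in a copy in~$G'$. The copies thus cover at least as many vertices in~$G'$ as in~$G$.

Otherwise we may assume $v\in H$. Call a vertex~$y$ of either graph \emph{special} if some isomorphism from~$H$ onto the component of~$y$ sends~$v$ to~$y$. Every~$v'$ as above is special: the map~$f$ sends~$H$ onto the component of~$v'$ (Lemma~\ref{lem:paths} with $S=\emptyset$) and preserves types on $H\setminus\{v\}$ (Lemma~\ref{lem:key}), so Lemma~\ref{lem:glue} applies. In~$G$, every special~$y$ is the image of~$v$ under an automorphism, so $(y,\dots,y)\sim(a,v,v)$. As this color occurs equally often in both graphs, $G'$ has at least as many special vertices as~$G$. Each copy contains the same positive number of them, so~$G'$ has at least as many copies as~$G$.
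\end{proof}

We remark that the proof never uses a decomposition of~$G'$. Moreover, for connected~$G$, a single color shared by a tuple of~$G'$ and a tuple $(a,x,x)$ with~$a$ listing a bag already forces $G\cong G'$.

\section{Application to fixed-parameter tractability}

The applications in~\cite{OS} use the theorem in the following form~\cite[Corollary~6]{OS}, which does not require semi-smoothness.

\begin{corollary}
Suppose that an fpt algorithm with parameter~$k$ computes, for every graph~$G$ in a class~$\mathcal{C}$, an isomorphism invariant family~$\V(G)$ of width at most~$k$ that captures a tree decomposition or a strong tree decomposition of~$G$. Then isomorphism in~$\mathcal{C}$ is fixed-parameter tractable in~$k$.
\end{corollary}

\begin{proof}
Let~$\W(G)$ consist of all subsets of the sets $B_1\cup B_2$ with $B_1,B_2\in\V(G)$. This family is invariant, has width at most~$2k$, and has at most $4^k|\V(G)|^2$ members. A strong tree decomposition becomes a tree decomposition when each tree edge is subdivided by the union of its two bags. So in either case $\W(G)$ captures a tree decomposition. Subdivide each edge $B_1B_2$ of it by bags that first drop the vertices of $B_1\setminus B_2$ and then add those of $B_2\setminus B_1$, one at a time. The result is semi-smooth and is still captured by~$\W(G)$. Hence Theorem~\ref{thm:main} applies in dimension $2k+2$.

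Two graphs with at most~$n$ vertices have at most $M=(|\W(G)|+|\W(G')|)\,(2k)^{2k}n^2$ admissible tuples, so the refinement stabilizes within~$M$ rounds. If colors are renamed to integers after each round, then a round takes time polynomial in~$M$ and~$n$.
\end{proof}

\section{Conclusion}

The theorem of Otachi and Schweitzer reduces to one induction on the size of a component, in which the Weisfeiler-Lehman algorithm supplies a bijection and counting turns it into an isomorphism. Of the two coordinates beyond the bag, one holds the vertex whose type is being determined. The other is needed only to follow paths in Lemma~\ref{lem:paths}. We leave open whether dimension~$k+1$ suffices for every captured semi-smooth decomposition.

\end{document}
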